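\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\g{\gamma}
\newcommand\G{\Gamma}
\newcommand\cL{{\mathcal L}}
\newcommand\inv{^{-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{When can every geodesic from a point return?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth Riemannian manifolds in which every geodesic leaving a
point $x$ comes back to $x$. When the return times are bounded, and the
dimension is at least two, the fundamental group is known to be finite.
We assume no bound, and show that the fundamental group has
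subexponential growth and that every finite cover has first Betti number
at most one. We also show that the fundamental group is finite unless
some finite cover has first Betti number exactly one. For instance, the
only such surfaces are the sphere and the projective plane, and no torus
of dimension at least two carries such a metric. We do not decide whether
the exceptional case occurs in dimensions three and higher.

Along the way we prove that, at any point of any closed Riemannian
manifold, the Hausdorff dimension of the set of directions which never
return is bounded below in terms of volume entropy and curvature.
\end{abstract}

\maketitle

\section*{Introduction}

On a round sphere, all of the light emitted from a point comes back to
it. In this paper we ask what the same behavior, on an arbitrary
manifold, says about the fundamental group. All manifolds are connected,
all metrics are smooth and complete, and geodesics have unit speed.

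\begin{defn}
A Riemannian manifold $M$ with a point $x$ is a {\em $Z^x$ manifold} if
every geodesic starting at $x$ passes through $x$ at some positive time.
It is a {\em $Y^x_l$ manifold} if they all do so at the same time $l>0$.
\end{defn}

The topology of $Y^x_l$ manifolds is well understood. Following work of
Bott and Samelson \cite{Bo,Sa}, B\'erard-Bergery proved that in dimension
at least two they are compact, with finite fundamental group and rational
cohomology generated by one element \cite{BB}. See \cite{CKS,FLS} for
extensions. Besse asked whether every $Z^x$ manifold is a $Y^x_l$
manifold \cite[Question 7.70]{Be}, which would in particular make its
fundamental group finite. The strongest results in this direction that we
know are due to Bauermeister \cite{Bau}. He proves that $Z^x$ manifolds
are compact, that the answer is yes for analytic metrics, and that in
dimension at least two the fundamental group is finite if the return times
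are bounded. We know of no earlier restriction on the fundamental group
for smooth metrics with unbounded return times.

\begin{theorem}
\label{theorem:main}
Let $M$ be a $Z^x$ manifold and let $\G=\pi_1(M)$. Then:
\begin{enumerate}
\item $\G$ has subexponential growth.
\item No finite index subgroup of $\G$ maps onto $\Z^2$.
\item If $\G$ is infinite, then some finite index subgroup of $\G$ maps
onto $\Z$, and $x$ lies on a closed geodesic whose lifts to the universal
cover are globally minimizing.
\end{enumerate}
\end{theorem}

Thus B\'erard-Bergery's finiteness theorem holds for $Z^x$ manifolds,
except possibly when a finite cover has first Betti number exactly one.
We have not been able to rule out this case in general, and we do not
answer Besse's question. The theorem does determine which surfaces occur,
and leaves little room in dimension three.

\begin{corollary}
\label{corollary:main}
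Let $M$ be a $Z^x$ manifold.
\begin{enumerate}
\item The group $\pi_1(M)$ is virtually cyclic (possibly finite) or of
intermediate growth. It is virtually cyclic if it is linear or elementary
amenable.
\item If $\dim M=2$, then $M$ is diffeomorphic to $S^2$ or $\R P^2$.
\item If $\dim M=3$, then $M$ is diffeomorphic to a spherical space form
or is finitely covered by $S^2\times S^1$.
\end{enumerate}
\end{corollary}

To our knowledge, no finitely presented group of intermediate growth is
known.

The first part of Theorem \ref{theorem:main} comes from an estimate valid
for all metrics. We write $h(M)$ for the volume entropy, the exponential
growth rate of the volume of balls in the universal cover.

\begin{theorem}
\label{theorem:dimension}
Let $M$ be a closed Riemannian manifold with $h(M)>0$ and with sectional
curvatures in $[-\kappa^2,\kappa^2]$, where $\kappa>0$. At every
$x\in M$, the set of unit vectors whose geodesics never return to $x$ has
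Hausdorff dimension at least $h(M)/\kappa$.
\end{theorem}

Equality holds for hyperbolic manifolds.

Our proofs only involve geodesics which minimize forever in the universal
cover. At most countably many of these can return, and we use this in
three ways: in a covering argument, in an application of Sierpi\'nski's
theorem on countable partitions of continua, and to find atoms of an
invariant measure. The covering argument is a relative of Manning's
entropy inequality \cite{Man} and of its version for minimal geodesics
\cite[Theorem 9.6.7]{KH}. The calibrating functions of section
\ref{section:homomorphisms}, and the fact that minimizers for the same
cohomology class do not cross, belong to the theory of Bangert, Mather and
Fathi \cite{Ba,Mat,Fa}. The device of applying Sierpi\'nski's theorem to
closed sets indexed by a countable group is used for orbit equivalences in
\cite{FW}. Integrating horofunctions to obtain a homomorphism appears in
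\cite{KL}. We prove what we need from all of these directly, apart from
Sierpi\'nski's theorem itself.

\section{Rays and Calibrations}
\label{section:rays}

A noncompact complete manifold has a geodesic from $x$ which minimizes
for all time, and such a geodesic does not return. So $Z^x$ manifolds are
closed, and from now on $M$ is a closed Riemannian manifold.

Let $X$ be the universal cover of $M$, let $\G$ be the deck group, and fix
$o\in X$ over $x$. For $g\in\G$ put $|g|=d(o,go)$. Let $S$ be the unit
sphere of $T_oX$, with the angle metric. For $v\in S$ let $c_v:\R\to X$ be
the geodesic with initial velocity $v$. The direction $v$ {\em returns} if
$c_v(t)\in\G o$ for some $t>0$.

A {\em ray} is a geodesic $c:[0,\infty)\to X$ with $d(c(0),c(t))=t$ for
all $t$. Let $R\subset S$ be the set of directions of rays starting at
$o$. This set is compact, and is empty exactly when $\G$ is finite.

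\begin{lemma}
\label{lemma:countable}
At most countably many directions in $R$ return.
\end{lemma}

\begin{proof}
Suppose $v\in R$ and $c_v(t)=go$ with $t>0$. Since $c_v$ continues to
minimize past time $t$, it is the only minimizing geodesic from $o$ to
$go$. So $g$ determines $v$.
\end{proof}

We will deduce Theorem \ref{theorem:main} from the following consequence
of the $Z^x$ property:
\begin{equation}
\text{every direction in $R$ returns.}
\tag{$*$}
\end{equation}
If $(*)$ holds then $R$ is countable. Moreover, every ray from $o$ meets
$\G o$ at arbitrarily large times. Indeed, the part of the ray after a
return is a translate of a ray from $o$, and $\G o$ is discrete.

A $1$-Lipschitz function $u:X\to\R$ {\em calibrates} a geodesic $c$ on an
interval if
$$u(c(t))-u(c(s))=t-s$$
for all $s,t$ in that interval. Calibrated geodesics are minimizing.

\begin{lemma}
\label{lemma:corner}
Suppose $u$ calibrates $c_1$ on $[a,0]$ and $c_2$ on $[0,b]$, where
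$a<0<b$ and $c_1(0)=c_2(0)$. Then $\dot c_1(0)=\dot c_2(0)$.
\end{lemma}

\begin{proof}
The concatenation has length $b-a$, and $u$ increases by $b-a$ along it.
So it is minimizing, and therefore has no corner.
\end{proof}

Call $v\in R$ {\em periodic} if there are $\g\in\G$ and $\tau>0$ with
$\g c_v(t)=c_v(t+\tau)$ for all $t\in\R$. We then call $(\g,\tau)$ a
{\em period} of $v$. Since $\G$ acts freely and discretely, the periods of
$v$ are the positive powers $(\g^m,m\tau)$ of a single one. Any segment of
$c_v$ can be translated into $c_v([0,\infty))$, so the whole line $c_v$ is
minimizing. It projects to a closed geodesic through $x$. Let $P$ be the
set of periodic directions. It is countable by Lemma
\ref{lemma:countable}.

\section{Growth}
\label{section:growth}

Let $N(r)$ be the number of $g\in\G$ with $|g|\leq r$. Then $h(M)$ is the
exponential growth rate of $N(r)$, and it is positive exactly when $\G$
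has exponential growth \cite{Mi,Man}.

\begin{theorem}[Few Rays Force Slow Growth]
\label{theorem:growth}
Suppose $\G$ is infinite and the sectional curvatures of $M$ lie in
$[-\kappa^2,\kappa^2]$, with $\kappa>0$. Then
$h(M)\leq\kappa\dim_H R$.
\end{theorem}

\begin{proof}
A Jacobi field satisfies $|J''|\leq\kappa^2|J|$. If $J(0)=0$ and
$|J'(0)|=1$, this gives $|J(t)|\leq\sinh(\kappa t)/\kappa$. Hence
\begin{equation}
\label{equation:spread}
d(c_v(t),c_w(t))\leq\frac{e^{\kappa t}}{2\kappa}\,\angle(v,w)
\qquad (v,w\in S,\ t\geq0).
\end{equation}

Fix $s>\dim_H R$, and put $a=s\kappa$ and $C=\diam M+1/(2\kappa)$. As $R$
is compact and has zero $s$-dimensional measure, it is covered by finitely
many open balls $B(v_i,r_i)$ in $S$ with
$\sum r_i^s\leq\frac12e^{-aC}$. Put $t_i=\kappa\inv\log(1/r_i)$, so that
\begin{equation}
\label{equation:sum}
\sum_i e^{-a(t_i-C)}\leq\tfrac12 .
\end{equation}
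In particular $t_i-C\geq a\inv\log2$ for each $i$. Choose $g_i\in\G$ with
$d(g_io,c_{v_i}(t_i))\leq\diam M$. By \eqref{equation:spread},
$$d(g_io,c_w(t_i))\leq C\qquad\text{for all }w\in B(v_i,r_i).$$

The directions which minimize up to time $T$ form a compact set, and these
sets decrease to $R$ as $T\to\infty$. So we can fix $T\geq\max t_i$ such
that each of these directions lies in one of the balls.

Now suppose $|g|\geq T$. A minimizing geodesic from $o$ to $go$ has its
direction $w$ in some $B(v_i,r_i)$, and passes through $c_w(t_i)$.
Therefore $|g_i\inv g|\leq|g|-t_i+C$. It follows that for all $r\geq0$
$$N(r)\leq N(T)+\sum_iN(r-t_i+C).$$

We claim that $N(r)\leq2N(T)e^{ar}$ for all $r$. This is clear for $r<0$.
If it holds for all arguments up to $r-a\inv\log2$, where $r\geq0$, then
\eqref{equation:sum} gives
$$N(r)\leq N(T)+N(T)e^{ar}\leq2N(T)e^{ar}.$$
The claim follows by induction. Thus $h(M)\leq s\kappa$ for every
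$s>\dim_HR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:dimension}]
We have $\dim_HR\geq h(M)/\kappa>0$. Removing the countably many
directions of $R$ which return does not change this dimension.
\end{proof}

\begin{corollary}
\label{corollary:subexponential}
If $(*)$ holds, then $\G$ has subexponential growth, and so is amenable.
\end{corollary}

The corollary uses only that $R$ is countable. By the proof of Lemma
\ref{lemma:countable}, it applies equally well if every geodesic from $x$
meets some fixed countable subset of $M$ at a positive time.

\section{Homomorphisms to the Reals}
\label{section:homomorphisms}

Growth says nothing about tori. To handle them we use the following
theorem of Sierpi\'nski \cite{Si}: if a compact connected Hausdorff space
is the union of countably many pairwise disjoint closed sets, then one of
these sets is the whole space.

Fix a finite index subgroup $\G'<\G$, and let $D=\diam(X/\G')$. On the
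finite dimensional vector space $\Hom(\G',\R)$ define
$$\|\varphi\|=\sup_{g\in\G',\,g\neq1}\frac{\varphi(g)}{|g|}.$$
This is finite because $|g|$ is comparable to word length in $\G'$, and it
is a norm because $|g\inv|=|g|$. Let $\Sigma$ be its unit sphere. Below,
$g\to\infty$ means that $g\in\G'$ and $|g|\to\infty$.

\begin{lemma}
\label{lemma:limsup}
If $\varphi\in\Sigma$, then
$\limsup_{g\to\infty}\,(\varphi(g)-|g|)$ is finite.
\end{lemma}

\begin{proof}
The limit superior is at most $0$. Suppose it is $-\infty$. Then there is
$T>2D+1$ such that $\varphi(g)\leq|g|-2D-1$ whenever $|g|\geq T-2D$.

Given $g\in\G'$, let $k=\lfloor|g|/T\rfloor$. On a minimizing geodesic
from $o$ to $go$, mark the points at distance $0,T,\ldots,kT$ from $o$.
Choose $g_0=1,g_1,\ldots,g_k\in\G'$ with $g_jo$ within $D$ of the $j$th
point. Each $g_{j-1}\inv g_j$ has length between $T-2D$ and $T+2D$, so
$\varphi(g_{j-1}\inv g_j)\leq T-1$. Also $|g_k\inv g|\leq T+D$. Adding,
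$$\varphi(g)\leq(1-1/T)|g|+T+D.$$
Apply this to $g^m$, divide by $m$, and let $m\to\infty$. We get
$\|\varphi\|\leq1-1/T$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:cover}
Assume $(*)$. For each $\varphi\in\Sigma$ there is $v\in P$ with a period
$(\g,\tau)$ such that $\g\in\G'$ and $\varphi(\g)=\tau$.
\end{lemma}

\begin{proof}
Define
$$u(p)=\limsup_{g\to\infty}\,\bigl(\varphi(g)-d(p,go)\bigr).$$
By Lemma \ref{lemma:limsup} this is finite. It is $1$-Lipschitz, and
$u(\g p)=u(p)+\varphi(\g)$ for $\g\in\G'$.

Choose $g_n\to\infty$ with $\varphi(g_n)-|g_n|\to u(o)$. After passing to
a subsequence, minimizing geodesics from $o$ to $g_no$ converge to a ray
$c_v$. For fixed $t\geq0$ we have $d(c_v(t),g_no)\leq|g_n|-t+\epsilon_n$
with $\epsilon_n\to0$. Hence $u(c_v(t))\geq u(o)+t$, and $u$ calibrates
$c_v$ on $[0,\infty)$.

The ray meets $\G o$ infinitely often, and $\G o$ is a finite union of
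$\G'$ orbits. So there are $s\geq0$, $\tau>0$ and $\g\in\G'$ with
$\g c_v(s)=c_v(s+\tau)$. The function $u$ calibrates $\g c_v$ on
$[s,\infty)$, and it calibrates $c_v$ on $[0,s+\tau]$. By Lemma
\ref{lemma:corner}, $\g$ carries $\dot c_v(s)$ to $\dot c_v(s+\tau)$.
Therefore $\g c_v(t)=c_v(t+\tau)$ for all $t\in\R$. Finally,
$\varphi(\g)=u(c_v(\tau))-u(o)=\tau$.
\end{proof}

\begin{theorem}[Returning Rays Allow One Cohomology Class]
\label{theorem:betti}
If $(*)$ holds, then $\dim\Hom(\G',\R)\leq1$ for every finite index
subgroup $\G'<\G$.
\end{theorem}

\begin{proof}
For each $v\in P$ choose a period $(\g_v,\tau_v)$ with $\g_v\in\G'$, and
set
$$F_v=\{\varphi\in\Sigma:\varphi(\g_v)=\tau_v\}.$$
Any two periods of $v$ are powers of a third, so $F_v$ does not depend on
the choice. These are countably many closed sets, and by Lemma
\ref{lemma:cover} they cover $\Sigma$.

They are also pairwise disjoint. Suppose $\varphi\in F_v\cap F_w$. Follow
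$c_v$ from $o$ to $\g_vo$, and then $\g_vc_w$ from $\g_vo$ to
$\g_v\g_wo$. This path has length
$$\tau_v+\tau_w=\varphi(\g_v\g_w)\leq|\g_v\g_w|,$$
so it is minimizing and has no corner. It arrives at $\g_vo$ with velocity
$\g_vv$ and leaves with velocity $\g_vw$. Hence $v=w$.

If $\dim\Hom(\G',\R)\geq2$, then $\Sigma$ is compact and connected, and
Sierpi\'nski's theorem gives $\Sigma=F_v$ for some $v$. This is
impossible, as $F_v$ cannot contain both $\varphi$ and $-\varphi$.
\end{proof}

\section{Invariant Measures}
\label{section:measures}

The last section bounded the number of homomorphisms to $\R$. We now show
that if $\G$ is infinite, then a finite index subgroup has a nonzero one.
Throughout this section we assume $(*)$.

Let $\cL$ be the space of $1$-Lipschitz functions $u:X\to\R$ with
$u(o)=0$. It is compact and metrizable in the topology of locally uniform
convergence. The group $\G$ acts on it by affine homeomorphisms:
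$$(g\cdot u)(p)=u(g\inv p)-u(g\inv o).$$
For $u\in\cL$, let $A(u)$ be the set of starting points of rays calibrated
by $u$. The set of pairs $(u,p)$ with $p\in A(u)$ is closed. Hence
$$\cL_0=\{u\in\cL:A(u)\neq\emptyset\}$$
is an invariant $\sigma$-compact set. For $v\in P$ let
$$O_v=\{u\in\cL:u\text{ calibrates }c_v\text{ on all of }\R\}.$$
These sets are closed, and pairwise disjoint by Lemma \ref{lemma:corner}.

The following lemma says that a random function with invariant law which
calibrates a ray anywhere must calibrate a line through $o$.

\begin{lemma}
\label{lemma:key}
Let $\nu$ be a $\G$-invariant Borel probability measure on $\cL$. Then
$\nu$-almost every $u\in\cL_0$ lies in $O_v$ for some $v\in P$.
\end{lemma}

\begin{proof}
For $u\in\cL_0$ define
$$\bar u(p)=\sup_{q\in A(u)}\bigl(u(q)-d(p,q)\bigr).$$
This function is $1$-Lipschitz, satisfies $\bar u\leq u$, and agrees with
$u$ on $A(u)$. For fixed $p$, the supremum over $q$ in a given closed ball
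is upper semicontinuous in $u$, so $\bar u(p)$ is a Borel function of $u$.
The construction is equivariant:
$$\overline{g\cdot u}\,(p)=\bar u(g\inv p)-u(g\inv o).$$

We first check that $\bar u$ calibrates a ray starting at $o$. Suppose the
supremum defining $\bar u(o)$ is attained at $q$. Then $\bar u$ calibrates
a minimizing geodesic from $o$ to $q$. It also calibrates any
$u$-calibrated ray from $q$, because that ray lies in $A(u)$. The two
together form the desired ray. If the supremum is not attained, there is a
maximizing sequence $q_n$ leaving every compact set. Then $\bar u$
calibrates any limit of minimizing geodesics from $o$ to $q_n$.

Consequently the Borel sets
$$B_v=\{u\in\cL_0:\bar u\text{ calibrates }c_v\text{ on }[0,\infty)\},
\qquad v\in R,$$
cover $\cL_0$. As $R$ is countable, it suffices to fix $v$ with
$\nu(B_v)>0$, and to show that $v\in P$ and that almost all of $B_v$ lies
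in $O_v$.

Choose times $0<t_1<t_2<\cdots$ with $c_v(t_j)=g_jo$, and let
$v_j=g_j\inv\dot c_v(t_j)\in S$. If $u\in g_j\inv B_v$, then $\bar u$
calibrates $c_{v_j}$ on $[-t_j,\infty)$. The sets $g_j\inv B_v$ all have
the same positive measure, so two of them meet, say those with indices
$i<j$. By Lemma \ref{lemma:corner}, $v_i=v_j$. Thus $\g=g_jg_i\inv$
carries $\dot c_v(t_i)$ to $\dot c_v(t_j)$. So $v$ is periodic, with
period $(\g,\tau)$ where $\tau=t_j-t_i$.

It follows that $\g\inv B_v\subset B_v$, and the two sets agree up to a
null set. Put $f(u)=-\bar u(o)$. For $u\in B_v$ we have
$\bar u(\g o)=\bar u(o)+\tau$, and so
$$f(\g\inv\cdot u)=u(\g o)-\bar u(\g o)=f(u)+\bigl(u(\g o)-\tau\bigr).$$
The last term is at most zero, since $u$ is $1$-Lipschitz. On the other
hand, $\arctan f(\g\inv\cdot u)$ and $\arctan f(u)$ have the same integral
over $B_v$. Therefore $u(\g o)=\tau$ for almost every $u\in B_v$. Applying
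this to $\g^{-m}\cdot u$ gives, almost everywhere on $B_v$,
$$u(\g^{m+1}o)-u(\g^mo)=\tau\qquad\text{for all }m\in\Z.$$
This says that $u\in O_v$.
\end{proof}

\begin{theorem}[Infinite Groups Virtually Map to $\Z$]
\label{theorem:indicable}
Suppose $(*)$ holds and $\G$ is infinite. Then $P$ is nonempty, and some
finite index subgroup of $\G$ maps onto $\Z$.
\end{theorem}

\begin{proof}
The set of $u\in\cL$ with $A(u)=X$ is compact and invariant. It is not
empty, as it contains every limit of functions $p\mapsto|g_n|-d(p,g_no)$
with $|g_n|\to\infty$. By Corollary \ref{corollary:subexponential}, $\G$
is amenable, so this set carries an invariant probability measure $\mu$.
By Lemma \ref{lemma:key},
$$\sum_{v\in P}\mu(O_v)=1.$$
In particular $P$ is nonempty. Fix $v\in P$ for which $\mu(O_v)$ is as
large as possible.

Let $\nu$ be the image of $\mu\times\mu$ under the map
$(u,u')\mapsto(u+u')/2$. This map is equivariant, so $\nu$ is invariant.
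Fix $g\in\G$. If $u,u'\in gO_v$, then both functions calibrate the line
$gc_v$. So does their average, which therefore lies in $\cL_0$. By Lemma
\ref{lemma:key} applied to $\nu$, for almost every pair
$(u,u')\in gO_v\times gO_v$ the average lies in some $O_w$.

An average of two $1$-Lipschitz functions calibrates a geodesic only if
both functions do. Hence almost every pair in $gO_v\times gO_v$ has both
of its entries in the same $O_w$. By Fubini's theorem, $gO_v$ is contained
in a single $O_w$ up to a null set. Since $\mu(gO_v)=\mu(O_v)$ is maximal,
$gO_v=O_w$ up to a null set.

Only finitely many $O_w$ have measure $\mu(O_v)$. So the subgroup $\G'$ of
elements preserving $O_v$ up to a null set has finite index. For
$g\in\G'$ define
$$\varphi(g)=\frac1{\mu(O_v)}\int_{O_v}u(go)\,d\mu(u).$$
The identity $u(gg'o)=u(go)+(g\inv\cdot u)(g'o)$ shows that
$\varphi:\G'\to\R$ is a homomorphism. Choose a period $(\g,\tau)$ of $v$
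with $\g\in\G'$. Then $u(\g o)=\tau$ for all $u\in O_v$, so
$\varphi(\g)=\tau\neq0$. The image of $\varphi$ is a nontrivial finitely
generated torsion free abelian group, and so maps onto $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
A $Z^x$ manifold is closed and satisfies $(*)$. The three statements
follow from Corollary \ref{corollary:subexponential}, Theorem
\ref{theorem:betti} and Theorem \ref{theorem:indicable} respectively.
\end{proof}

\section{Consequences and Questions}
\label{section:consequences}

\begin{proof}[Proof of Corollary \ref{corollary:main}]
The group $\G$ has subexponential growth. If the growth is polynomial,
then by Gromov's theorem \cite{G} there is a torsion free nilpotent
subgroup of finite index. By Theorem \ref{theorem:main}(2) its
abelianization has rank at most one, and such a nilpotent group is cyclic.
Finitely generated groups which are linear or elementary amenable have
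polynomial or exponential growth \cite{T,Ch}. This proves the first
statement.

Closed surfaces of negative Euler characteristic have fundamental groups
of exponential growth. The torus and the Klein bottle are covered by the
torus. This leaves $S^2$ and $\R P^2$.

By geometrization, the fundamental group of a closed $3$-manifold is
virtually solvable or contains a nonabelian free group \cite{AFW}. So in
dimension three $\G$ is virtually cyclic, by the first statement. Again by
geometrization, $M$ is a spherical space form if $\G$ is finite. Otherwise
$M$ has an orientable finite cover with fundamental group $\Z$, and this
cover is $S^2\times S^1$.
\end{proof}

Theorem \ref{theorem:main} also gives conditions which can replace a bound
on the return times.

\begin{corollary}
A $Z^x$ manifold has finite fundamental group if any one of the following
holds: every finite cover has first Betti number zero; the fundamental
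group is a torsion group; no closed geodesic passes through $x$.
\end{corollary}

The exceptional case cannot be removed by arguments which only use $(*)$.

\begin{example}
Give $M=S^1\times S^{n-1}$, $n\geq3$, a product metric. The rays in
$X=\R\times S^{n-1}$ are exactly the geodesics tangent to the first
factor. So $R$ consists of two points, both of which return. Thus $(*)$
holds and $\G=\Z$, although $M$ is not a $Z^x$ manifold.
\end{example}

Any proof that $\G$ is always finite must therefore use geodesics which
are not minimizing.

\begin{question}
Does $S^1\times S^{n-1}$ carry a smooth $Z^x$ metric for some $n\geq3$?
\end{question}

\begin{question}
Does $(*)$ imply that $\G$ is virtually cyclic?
\end{question}

A negative answer to the second question would produce a finitely
presented group of intermediate growth.

\end{document}
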